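# The uniform continuity theorem lies strictly between the fan theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform continuity theorem UCT says that every pointwise continuous function $[0,1]\to\mathbb R$ is uniformly continuous. Constructively, it follows from the fan theorem for monotone $\Pi^0_1$ bars and implies the fan theorem for c-bars. We prove that neither implication reverses. We also prove that the monotone $\Pi^0_1$ fan theorem is strictly weaker than the $\Pi^0_1$ fan theorem, and that decidable bar induction does not imply the fan theorem for c-bars. All separations hold over intuitionistic set theory with dependent choice and Markov's principle.

## 1. Introduction

Kasaura [14] used affine logic to obtain an intuitionistic Heine–Borel theorem in which the cover must cover all one-sided reals. As he points out, the ordinary interval behaves differently: its compactness is an additional principle, a form of Brouwer's fan theorem. The basic application of compactness is that continuous functions on $[0,1]$ are bounded and uniformly continuous. This paper determines how that application compares with each form of the fan theorem in the usual hierarchy.

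### The principles

Let $K=2^{\mathbb N}$. We write $\bar\alpha n$ for the initial segment of $\alpha$ of length $n$, $\preceq$ for the prefix order on $2^*$, and $[s]\subseteq K$ for the set of extensions of $s$.

A set $B\subseteq2^*$ is a *bar* if $\forall\alpha\,\exists n\ \bar\alpha n\in B$. It is *uniform* if $\exists N\,\forall\alpha\,\exists n\le N\ \bar\alpha n\in B$, or equivalently if it contains a finite bar. We call $B$

- *monotone* if it is closed under extension;
- a *c-set* if $B=\{s:\forall t\ s*t\in D\}$ for some decidable $D\subseteq 2^*$;
- $\Pi^0_1$ if $B=B_d:=\{s:\forall n\ d(s,n)=1\}$ for some $d:2^*\times\mathbb N\to2$.

The principles $\mathrm{FAN}_\Delta$, $\mathrm{FAN}_c$, $\mathrm{FAN}_{m\Pi}$, $\mathrm{FAN}_\Pi$ and $\mathrm{FAN}$ assert uniformity of, respectively, decidable bars, c-bars, monotone $\Pi^0_1$ bars, $\Pi^0_1$ bars and all bars.

Decidable bar induction $\mathrm{BI}_D$ says the following. Suppose a decidable $D\subseteq\mathbb N^*$ contains an initial segment of every element of $\mathbb N^{\mathbb N}$. If $D\subseteq Q$ and $\forall s\,((\forall n\ s*n\in Q)\to s\in Q)$, then $\langle\rangle\in Q$.

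DC is dependent choice, MP is Markov's principle, and IZF is intuitionistic Zermelo–Fraenkel set theory.

### What was known

In Bishop-style mathematics, which includes DC,
$$\mathrm{FAN}\Rightarrow\mathrm{FAN}_\Pi\Rightarrow\mathrm{FAN}_{m\Pi}\Rightarrow\mathrm{UCT}\Rightarrow\mathrm{FAN}_c\Rightarrow\mathrm{FAN}_\Delta. \tag{1}$$
The third implication is due to Diener and Loeb [7]. The lower levels have these equivalents.

- $\mathrm{FAN}_\Delta$ is equivalent to the Heine–Borel theorem for sequences of rational intervals (see [6]).
- $\mathrm{FAN}_c$ is equivalent to uniform continuity of all pointwise continuous maps $K\to\mathbb N$ (Berger [1]), and to the anti-Specker property of $[0,1]$ (Berger and Bridges [2]).
- UCT is equivalent to boundedness of all pointwise continuous maps $[0,1]\to\mathbb R$ (Bridges and Diener [4]).
- $\mathrm{FAN}_{m\Pi}$ is equivalent to the strong continuity principle for complete separable metric spaces (Kawai [15]).

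Lubarsky and Diener [16] separated $\mathrm{FAN}_\Delta$, $\mathrm{FAN}_c$, $\mathrm{FAN}_\Pi$ and $\mathrm{FAN}$, using a model of Fourman and Hyland [11] for the last pair; see also [17]. Their theorems are stated over IZF, without choice.

This left the position of UCT open. Fujiwara and Kawai [12] describe its relation to the fan theorem as unsettled. Kawai [15] expects $\mathrm{FAN}_{m\Pi}$ to be strictly stronger than UCT, and records as open whether $\mathrm{FAN}_{m\Pi}$ is equivalent to $\mathrm{FAN}_\Pi$.

### What is new

Our metatheory is ZFC.

**Theorem 1.** *Each of the following holds, together with DC and MP, in a nontrivial Grothendieck topos.*

- **(A)** $\mathrm{FAN}_c+\neg\mathrm{UCT}$.
- **(B)** $\mathrm{UCT}+\neg\mathrm{FAN}_{m\Pi}$.
- **(C)** $\mathrm{FAN}_{m\Pi}+\neg\mathrm{FAN}_\Pi$.
- **(D)** $\mathrm{BI}_D+\mathrm{FAN}_\Delta+\neg\mathrm{FAN}_c$.
- **(E)** $\mathrm{FAN}_\Pi+\neg\mathrm{FAN}$.

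*Consequently no implication in (1) can be reversed in* $\mathrm{IZF+DC+MP}$.

The last sentence follows from the interpretation of IZF in Grothendieck toposes [10]. We verify DC for arbitrary sheaves at every stage, as that interpretation requires.

Parts (A), (B) and (C) settle the three questions above. Part (D) strengthens the known separation of $\mathrm{FAN}_\Delta$ from $\mathrm{FAN}_c$ by adding DC and bar induction. Part (E) completes the chain over the same base theory.

By (A), it is consistent that $[0,1]$ has the countable Heine–Borel and anti-Specker properties, that every pointwise continuous map $K\to\mathbb N$ is uniformly continuous, and yet that not every pointwise continuous map $[0,1]\to\mathbb R$ is bounded.

### Method

We use sheaves on a category of topological spaces. A cover is obtained by asking countably many questions, adaptively, about a generic function or bar. Each separation then reduces to showing that no bound depends continuously on the input and the answers.

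Sites of spaces are a standard source of models of intuitionistic analysis [9, 13]. Closing covers under countable inverse limits is familiar from replete toposes [3]. Our use of answers of small total measure comes from the singular covers of recursive analysis [5]. The main lemma for (A) is a transfinite version of Erdős's argument [8] that nonempty clopen subsets of rational Hilbert space are unbounded. Schröder [19] used a related idea for the Kleene–Kreisel functionals.

## 2. Toposes from towers of tests

### 2.1 The site

Fix a nonempty topological space $X$ of cardinality at most $2^{\aleph_0}$. No separation axioms are assumed. Let $\mathcal C$ be the essentially small category of spaces $Y$ of cardinality at most $2^{\aleph_0}$ equipped with a continuous map $\pi:Y\to X$. Morphisms are continuous maps over $X$.

A *test system* assigns to each object $Y$ a collection of *tests*. A test is a family $(A_u)_{u\in U}$ of subsets with union $Y$, indexed by a countable discrete set $U$ of *answers*. We require:

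- **(T1)** The inverse image of a test under a morphism is a test.
- **(T2)** Every test on a clopen subspace of $Y$ is the restriction of a test on $Y$.

A *tower* over $Y$ has a countable ordinal length $\lambda$. It consists of subspaces
$$Z_i\subseteq Y\times\prod_{j<i}U_j\qquad(i\le\lambda)$$
and tests $(A^i_u)_{u\in U_i}$ on $Z_i$ for $i<\lambda$, such that
$$Z_0=Y,\qquad Z_{i+1}=\{(w,u):w\in A^i_u\}.$$
At a limit $i$, the space $Z_i$ consists of all points whose restrictions lie in the earlier $Z_j$. We write $z|j$ for restriction, and refer to the tower by its top space $Z=Z_\lambda$.

For (D) only, we restrict $\mathcal C$ to spaces homeomorphic to closed subsets of $\mathbb N^{\mathbb N}$. The tests will then consist of closed sets, so all towers, test sets, clopen subspaces and singletons are still objects.

**Lemma 2.**

(a) *All projections $Z_i\to Z_j$ in a tower are surjective.*

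(b) *Pullbacks of towers are towers.*

(c) *If $Y^{n+1}$ is a tower over $Y^n$ for every $n$, then each $Y^n$ and the inverse limit are towers over $Y^0$.*

(d) *Given countably many towers over $Y$, some tower over $Y$ maps over $Y$ to all of them.*

(e) *A tower over a clopen set $C\subseteq Y$ is the part above $C$ of a tower over $Y$.*

*Proof.* For (a), choose answers by recursion. For (b) and (e), apply (T1) and (T2), respectively, at each stage. For (c), concatenate the sequences of tests. For (d), pull the towers back one after another and use (c). ∎

Declare that a sieve on $Y$ *covers* if there are a tower $Z\to Y$ and a countable clopen partition $(C_n)$ of $Z$ such that every $C_n\to Y$ belongs to the sieve. The empty space has the empty partition.

This is a Grothendieck topology. Maximal sieves cover, and stability follows from (b). For transitivity, suppose that each $C_n$ has a tower $W_n$ with a clopen partition $(C_{nm})_m$. Extend $W_n$ to a tower $W'_n$ over $Z$ by (e). By (d), take a tower $W$ over $Z$ with maps $g_n:W\to W'_n$. The sets $g_n^{-1}(C_{nm})$ form a clopen partition of $W$, which is a tower over $Y$ by (c).

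Let $\mathcal E$ be the topos of sheaves. Every test, every tower and every countable clopen cover generates a covering sieve. Every covering sieve is jointly surjective.

### 2.2 Forcing

We use Kripke–Joyal semantics [18, VI.7]. Forcing is preserved by restriction and can be checked on a cover. Only the empty space forces $\bot$.

We identify countable sets such as $\mathbb N$, $\mathbb Q$ and $2^*$ with their constant sheaves. For such a set $U$, we have $Y\Vdash\forall u\in U\,\varphi(u)$ iff $Y\Vdash\varphi(u)$ for every $u\in U$.

**Lemma 3.** *Let $U,U'$ be countable discrete sets.*

(a) *For a sheaf $H$, we have $Y\Vdash\exists h\in H\,\varphi(h)$ iff $Z\Vdash\varphi(h)$ for some tower $Z\to Y$ and some $h\in H(Z)$.*

(b) *If $Y\Vdash\exists u\in U\,\varphi(u)$, there are a tower $Z\to Y$ and a continuous $b:Z\to U$ with $b^{-1}(u)\Vdash\varphi(u)$ for all $u$. If $z$ lies over $y$, then $\{y\}\Vdash\varphi(b(z))$.*

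(c) *Any family of subsets $X_u\subseteq X$ defines an internal predicate $G$ on $U$, with $Y\Vdash G(u)$ iff $\pi(Y)\subseteq X_u$.*

(d) *A continuous map $y\mapsto a_y$ from $Y$ to $(U')^U$ defines an internal function $a:U\to U'$ at stage $Y$. Call such a function* represented. *Every internal function $U\to U'$ becomes represented on some tower.*

(e) *If $a$ is represented and $\varphi$ is a $\Pi^0_1$ formula, then $Y\Vdash\varphi(a)$ iff $\varphi(a_y)$ is true for all $y\in Y$.*

*Proof.* Parts (a) and (b) follow from the forcing clause for $\exists$, since sections on the pieces of a clopen partition glue. For the last assertion of (b), note that $\{z\}\to\{y\}$ is an isomorphism.

The condition in (c) is preserved by restriction. It is local because covers are jointly surjective.

In (d), define $a(u)$ to be $u'$ on the clopen set $\{y:a_y(u)=u'\}$. Conversely, given an internal $a$, apply (b) to $\exists u'\,(a(u)=u')$ for each $u$, and combine the towers by Lemma 2(d).

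In (e), each instance of the decidable matrix is forced on the clopen set where it is true, and its negation is forced on the complement. ∎

In particular, every external sequence or real number gives an internal one. When verifying a principle, we may pass to a tower and assume that the functions between countable sets occurring in it are represented.

**Proposition 4.** *For every test system, $\mathcal E$ satisfies DC, MP and $\mathrm{FAN}_\Delta$.*

*Proof.* Let $H$ be a sheaf over $Y^0$, let $h_0\in H(Y^0)$, and suppose $Y^0\Vdash\forall h\,\exists h'\,R(h,h')$. By Lemma 3(a), choose successively towers $Y^{n+1}\to Y^n$ and sections $h_{n+1}$ with $Y^{n+1}\Vdash R(h_n,h_{n+1})$. The inverse limit $Z$ is a tower over $Y^0$. The restrictions of the $h_n$ form an element of $H^{\mathbb N}(Z)=\prod_nH(Z)$. This proves DC.

Suppose $a$ is represented and $Y\Vdash\neg\forall n\,(a(n)=0)$. By Lemma 3(e) at singletons, no $a_y$ is identically zero. The clopen sets $\{y:a_y(n)\neq0\}$ therefore cover $Y$. This proves MP.

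Suppose $Y$ forces that a represented decidable set $D$ is a bar. By Lemma 3(b), applied to each external $\alpha$, every $D_y$ is a bar. By compactness of $K$, it contains a finite bar. Hence the clopen sets $\{y:E\subseteq D_y\}$, for finite bars $E$, cover $Y$. Each forces that $D$ is uniform. ∎

### 2.3 Wide tests

Call a test *wide* if the interiors of its members cover. Call a point $z=(y,(u_i))$ of a tower *interior* if $z|i$ lies in the interior of $A^i_{u_i}$ in $Z_i$ for every $i$.

**Lemma 5.** *If $z$ is an interior point over $y$, the projection $Z\to Y$ maps every neighbourhood of $z$ onto a neighbourhood of $y$.*

*Proof.* We prove this for $z|i$ by induction on $i$. A neighbourhood of $z|(i+1)$ contains $V\times\{u_i\}$ for some neighbourhood $V$ of $z|i$, which gives the successor step.

If $i$ is a limit, a neighbourhood of $z|i$ contains the inverse image of a neighbourhood $V$ of some $z|j$, with $j<i$. By Lemma 2(a), that inverse image has the same image in $Y$ as $V$. ∎

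**Lemma 6.** *Suppose all tests are wide.*

(a) *If $Y\Vdash\exists u\in U\,\varphi(u)$, with $U$ countable, then every $y\in Y$ has a neighbourhood $V$ and a $u$ such that $\{y'\}\Vdash\varphi(u)$ for all $y'\in V$.*

(b) *Suppose $d$ is represented and $Y$ forces that $B_d$ is a monotone bar. Put*
$$Y_N=\{y:\text{every string of length }N\text{ is in }B_{d_y}\}.$$
*Then $(Y_N)$ is an increasing sequence of zero sets whose interiors cover $Y$. Each $Y_N$ forces that $B_d$ is uniform.*

Here a zero set is the set of zeros of a continuous real function. A cozero set is the complement of a zero set.

*Proof.* (a) Take $Z$ and $b$ from Lemma 3(b). By wideness, we can choose an interior point $z$ over $y$ by recursion. Apply Lemma 5 to $b^{-1}(b(z))$.

(b) By Lemma 3(e) at singletons, each $B_{d_y}$ is monotone, so the $Y_N$ increase. Each $Y_N$ is a countable intersection of clopen sets, hence a zero set. It forces uniformity by Lemma 3(e).

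Fix $y$. For each $\alpha\in K$, part (a) gives a prefix $s_\alpha$ of $\alpha$ and a neighbourhood $V_\alpha$ of $y$ such that $s_\alpha\in B_{d_{y'}}$ for all $y'\in V_\alpha$. Finitely many $[s_\alpha]$ cover $K$. The intersection of the corresponding $V_\alpha$ is contained in some $Y_N$. ∎

In Sections 3–6 we give, for each part of Theorem 1, a test system in which the positive principles hold and the other principle is not forced at $X$. Section 7 turns "not forced" into "false".

## 3. Model A: $\mathrm{FAN}_c$ without UCT

Let $X=C[0,1]$ with the supremum norm, and let $\mathbb I=\mathbb Q\cap[0,1]$, taken as discrete. Let
$$P=\{p\in\mathbb I^{\mathbb N}:\ |p_m-p_n|\le2^{-m}+2^{-n}\text{ for all }m,n\}$$
be the space of names of points of $[0,1]$.

An answer is a triple $u=(m,q,v)\in U:=\mathbb N\times\mathbb I\times\mathbb Q$. Put
$$J_u=[q-2^{1-m},q+2^{1-m}]\cap[0,1],\qquad e_u(f)=\max_{x\in J_u}|f(x)-v|.$$
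The function $e_u$ is continuous on $X$. For each $k\in\mathbb N$ and each continuous $\beta:Y\to P$, we have the *function test*
$$A_u=\{y:\ \beta(y)_m=q\ \text{ and }\ e_u(\pi y)<2^{-k}\}.$$
These sets are open. They cover $Y$ because $\pi y$ is continuous at the point named by $\beta(y)$.

Model A has only these tests. Condition (T1) is clear, and (T2) follows by extending $\beta$ by a constant.

**Proposition 7.** *Model A satisfies $\mathrm{FAN}_c$.*

*Proof.* Suppose $Y$ forces that the c-set given by a represented $D$ is a bar. This is a monotone $\Pi^0_1$ bar, and the sets of Lemma 6(b) are
$$Y_N=\{y:\ t\in D_y\text{ whenever }|t|\ge N\}.$$
They are closed, and we claim they are open. If $y\in Y_N$, then $y$ is in the interior of $Y_{N'}$ for some $N'\ge N$. Within $Y_{N'}$, membership of $Y_N$ is given by finitely many clopen conditions. This proves the claim.

Thus $(Y_N)$ is a countable clopen cover, and $Y$ forces uniformity. ∎

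The following lemma is the heart of the separation.

**Lemma 8.** *For no tower $Z\to X$ in model A is there a continuous $b:Z\to\mathbb N$ such that $\int_0^1\pi z\le b(z)$ for all $z$.*

*Proof.* Let the tower have length $\lambda$, with the test at stage $i$ given by $k_i$ and $\beta_i:Z_i\to P$. Put $\varepsilon_i=2^{-k_i}$. Choose $\delta_i>0$ with $\sum_{i<\lambda}\delta_i\le1/2$, and fix an enumeration of $U$ in order type $\omega$.

For $w\in Z_i$, consider answers $u=(m,q,v)$ such that $\beta_i(w)_m=q$ and $J_u$ has length at most $\delta_i$. Call such an answer

- *acceptable at $w$* if $e_u(\pi w)\le\varepsilon_i/2$;
- *safe at $w$* if $e_u(\pi w)<\varepsilon_i/4$.

Every $w$ has a safe answer, and an acceptable answer $u$ gives $(w,u)\in Z_{i+1}$. The condition $\beta_i(w)_m=q$ is clopen. So, for fixed $i$ and $u$:

(∗) The set where $u$ is acceptable is closed. The set where $u$ is safe is open, and its closure lies in the interior of the set where $u$ is acceptable.

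Call a point of $Z_i$ *good* if each of its answers is acceptable at the preceding restriction. Good points of $Z$ exist.

Given a good $z=(f,(u_i))\in Z$ and $g\in X$, define a good point $z\triangleright g=(g,(u'_i))$ by recursion. If $u_i$ is acceptable at $(g,(u'_j)_{j<i})$, keep it. Otherwise let $u'_i$ be the first answer that is safe there.

**Claim 1.** *If $z=(f,(u_i))$ is good and $C$ is a neighbourhood of $z$, there is $g$ with $z\triangleright g\in C$ and*
$$0<\|g-f\|\le3\int_0^1(g-f).$$

Write $\lambda$ as an increasing union of finite sets $\Lambda_n$. The closed set $\bigcup_{i\in\Lambda_n}J_{u_i}$ has measure at most $1/2$. Choose a continuous $h_n:[0,1]\to[0,1]$ that vanishes on it and has integral at least $1/3$. Then $g_n=f+2^{-n}h_n$ satisfies the displayed inequalities.

It suffices to show, by induction on $i\le\lambda$, that $(z\triangleright g_n)|i\to z|i$. This is clear for $i=0$, and limit stages follow from the product topology.

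Suppose it holds for $i$, and write $u_i=(m,q,v)$. For all large $n$, continuity gives $\beta_i((z\triangleright g_n)|i)_m=q$. For all large $n$ we also have $i\in\Lambda_n$, so $e_{u_i}(g_n)=e_{u_i}(f)$. Hence $u_i$ is kept for all large $n$. This proves Claim 1.

A *run* is an ordinal-indexed sequence of good points $z_\xi\in Z$, with $f_\xi=\pi z_\xi$, such that
$$z_{\xi+1}=z_\xi\triangleright f_{\xi+1},\qquad z_\eta=\lim_{\xi\to\eta}z_\xi\quad\text{at limit indices }\eta.$$

**Claim 2.** *Let $(z_\xi)_{\xi<\theta}$ be a run of limit length. If $f_\xi$ converges in $X$ as $\xi\to\theta$, then $z_\xi$ converges to a good point of $Z$.*

We show by induction on $i\le\lambda$ that $w_\xi=z_\xi|i$ converges to a good point $w\in Z_i$. Again only the successor step needs proof. Assume the assertion for $i$, and let $u^\xi$ be the answer of $z_\xi$ at stage $i$.

Call $\xi$ a *switch* if $u^{\xi+1}\neq u^\xi$. At a limit index $\eta<\theta$, the answer $u^\eta$ is the eventual value of the earlier answers, because $U$ is discrete. So the answer changes only at switches.

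Suppose the switches are cofinal in $\theta$. Choose an answer $u^*$ that is safe at $w$. By (∗), it is safe at $w_\xi$ for all large $\xi$. Every sufficiently late switch therefore adopts one of the finitely many answers enumerated no later than $u^*$. Some answer $u$ is thus adopted cofinally often.

An answer is safe when it is adopted, so $w$ lies in the closure of the set where $u$ is safe. By (∗), $u$ is acceptable at $w_\xi$ for all $\xi$ beyond some $\xi_0$. Once $u$ is adopted after $\xi_0$, it is never abandoned. This contradicts the cofinality of the switches.

Hence $u^\xi$ is eventually constant. Its final value is acceptable at $w$, because acceptability is a closed condition. This proves Claim 2.

Now suppose $b$ exists. Take a good point $z_0$, and put $M=b(z_0)$ and $C=b^{-1}(M)$. The set $C$ is clopen. We construct a run $(z_\xi)_{\xi<\omega_1}$ in $C$ such that the numbers $r_\xi=\int_0^1f_\xi$ satisfy
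$$r_\xi<r_{\xi+1},\qquad \|f_\eta-f_\xi\|\le3(r_\eta-r_\xi)\quad(\xi\le\eta). \tag{2}$$

At successors, use Claim 1 and the triangle inequality.

At a limit $\theta$, the $r_\xi$ increase and are bounded by $M$. By (2), $(f_\xi)_{\xi<\theta}$ is a Cauchy net, so it converges in $X$. Claim 2 supplies a good limit $z_\theta$. It lies in $C$ because $C$ is closed, and the norm inequality in (2) passes to the limit.

The intervals $(r_\xi,r_{\xi+1})$, for $\xi<\omega_1$, are now uncountably many disjoint nonempty open intervals. This is impossible. ∎

**Proposition 9.** *In model A there is a pointwise continuous $F:[0,1]\to\mathbb R$ that $X$ does not force to be bounded. Hence $X\nVdash\mathrm{UCT}$.*

*Proof.* By Lemma 3(c), define $G$ by
$$Y\Vdash G(u,k)\iff e_u(\pi y)<2^{-k}\text{ for all }y\in Y.$$
The following hold internally, where $u=(m,q,v)$ and $u'=(m',q',v')$.

(i) For all $x\in[0,1]$ and $k$, there is $u$ with $|x-q|\le2^{-m}$ and $G(u,k)$.

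(ii) If $G(u,k)$ and $G(u',k')$ hold and $J_u$ meets $J_{u'}$, then $|v-v'|\le2^{-k}+2^{-k'}$.

For (i), countable choice gives $p\in\mathbb I^{\mathbb N}$ with $|x-p_m|\le2^{-m}$ for all $m$. On a tower, $p$ is represented by a continuous map $\beta$, which takes values in $P$ by Lemma 3(e). Each member $A_u$ of the test for $k,\beta$ forces that $u$ is a witness.

For (ii), take a point $y$ of a nonempty stage forcing the hypotheses, and evaluate $\pi y$ at a point of $J_u\cap J_{u'}$.

Now argue internally. Given $x$, choose a witness $u_k$ to (i) for every $k$. By (ii), the values $v_k$ converge to a real $F(x)$ such that
$$x\in J_u\ \wedge\ G(u,k)\ \Longrightarrow\ |F(x)-v|\le2^{-k}. \tag{3}$$
By (i), this property determines $F(x)$ uniquely, so $F$ is a function.

If $u$ witnesses (i) for $x,k$ and $x'\in[0,1]$ satisfies $|x'-x|\le2^{-m}$, then $x,x'\in J_u$. By (3), $|F(x)-F(x')|\le2^{1-k}$. So $F$ is pointwise continuous.

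Suppose $X\Vdash\exists M\in\mathbb N\,\forall x\,(F(x)\le M)$, and take $Z,b$ from Lemma 3(b). Let $z\in Z$, $f=\pi z$ and $q\in\mathbb I$. Choose $u=(m,q,v)$ with $e_u(f)<1$. By (3), $\{z\}$ forces $v\le b(z)+1$, so this inequality is true. Hence $f(q)\le b(z)+2$.

As $q$ was arbitrary, $\int_0^1\pi z\le b(z)+2$. This contradicts Lemma 8. ∎

## 4. Generic bars

The other four models share one construction. Suppose each $x\in X$ is assigned a bar $O_x\subseteq2^*$, and there is a point $*\in X$ with $O_*=2^*$. For each continuous $\beta:Y\to K$ we have the *bar test*
$$A_s=\{y:\ s\in O_{\pi y}\ \text{ and }\ \beta(y)\in[s]\}\qquad(s\in2^*).$$
Bar tests satisfy (T1) and (T2), just as function tests do.

Let $\mathbf O$ be the internal set such that $Y\Vdash s\in\mathbf O$ iff $s\in O_{\pi y}$ for all $y\in Y$. **In any test system containing the bar tests, $\mathbf O$ is internally a bar.** Indeed, an internal $\alpha$ is represented on a tower by some $\beta$, and $A_s$ forces that $s$ is a prefix of $\alpha$ lying in $\mathbf O$.

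For a point $z$ of a tower over $X$, let $S(z)$ be the set of its answers to bar tests. Call $z$ *sparse* if it lies over $*$ and $S(z)$ is not a bar.

**Every tower has a sparse point.** Choose an injection $i\mapsto n_i$ of its length into $\mathbb N$. Start at $*$, and answer a bar test at stage $i$ with the prefix of $\beta_i(z|i)$ of length $n_i+2$. However the other tests are answered, the resulting cylinders have total measure at most $1/2$, so they do not cover $K$.

Let $\mathcal F$ be the countable discrete set of finite bars.

## 5. Models B and C

Let $X_C$ be the set of pairs $(d,O)$, where $d\in2^{2^*\times\mathbb N}$ and $O\subseteq B_d$ is a bar. Its topology is generated by the sets
$$\{(d,O):d(s,n)=j\}\qquad\text{and}\qquad\{(d,O):s\in O\}.$$
Let $X_B$ be the subspace on which $\{s:d(s,n)=1\}$ is monotone for every $n$.

In both spaces put $O_{(d,O)}=O$ and $*=(\mathbf1,2^*)$, where $\mathbf 1$ is the constant function. The bar tests consist of open sets. We add the following *auxiliary tests*.

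- **Model B** has $X=X_B$. Its auxiliary tests are all countable covers by cozero sets.
- **Model C** has $X=X_C$. Its auxiliary tests are all increasing sequences of zero sets whose interiors cover.

Both classes satisfy (T1). For (T2), add the complement of the clopen subspace to every member of the test. All tests in both models are wide.

### 5.1 The principles that hold

**Proposition 10.** *Model C satisfies $\mathrm{FAN}_{m\Pi}$, and model B satisfies UCT.*

*Proof.* In model C, the sequence $(Y_N)$ of Lemma 6(b) is a test. This proves the first assertion.

In model B, suppose $Y$ forces that $F:[0,1]\to\mathbb R$ is pointwise continuous. By countable choice and Lemma 3, we may assume that there is a represented $a:\mathbb I\times\mathbb N\to\mathbb Q$ with
$$Y\Vdash\forall q,k\ \ |F(q)-a(q,k)|\le2^{-k}.$$
The limit $g_y(q)=\lim_ka_y(q,k)$ exists uniformly in $y$, so it is continuous in $y$ for each $q$.

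For rational $\varepsilon>0$, the statement $|F(q)-F(q')|\le\varepsilon$ is equivalent to
$$\forall k\ \ |a(q,k)-a(q',k)|\le\varepsilon+2^{1-k}.$$
By Lemma 3(e), a subspace forces it iff $|g_y(q)-g_y(q')|\le\varepsilon$ at all its points $y$. Put
$$\omega_n(y)=\sup\{|g_y(q)-g_y(q')|:\ q,q'\in\mathbb I,\ |q-q'|\le2^{-n}\}.$$

Fix $y$ and $\varepsilon$. For every external $x\in[0,1]$, apply Lemma 6(a) to the continuity of $F$ at $x$. We obtain an open interval $I_x\ni x$ and a neighbourhood $V_x$ of $y$ such that
$$|g_{y'}(q)-g_{y'}(q')|\le\varepsilon\qquad(y'\in V_x,\ q,q'\in I_x\cap\mathbb I).$$
Take a finite subcover of the $I_x$ and a Lebesgue number for it. This gives $n$ and a neighbourhood $V$ of $y$ with
$$\omega_n(y')\le\varepsilon\qquad(y'\in V). \tag{4}$$

In particular, $g_y$ is bounded and $\omega_n(y)\to0$ as $n\to\infty$. For $n,V$ as in (4) and $y'\in V$,
$$\|g_{y'}-g_y\|_\infty\le2\varepsilon+\max_{0\le j\le2^n}|g_{y'}(j2^{-n})-g_y(j2^{-n})|.$$
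The last term tends to zero as $y'\to y$. So $y\mapsto g_y$ is continuous in the supremum norm, and every $\omega_n:Y\to\mathbb R$ is continuous.

For each $\varepsilon$, the sets $\{y:\omega_n(y)<\varepsilon\}$ therefore form a countable cozero cover, which is a test. Its $n$th member forces $|F(q)-F(q')|\le\varepsilon$ for all $q,q'\in\mathbb I$ with $|q-q'|\le2^{-n}$.

Thus $Y$ forces that $F$ is uniformly continuous on $\mathbb I$. Internally, density and pointwise continuity extend this to $[0,1]$. ∎

### 5.2 The principles that fail

The first coordinate of $X$ represents an internal function $\mathbf d$. By Lemma 3(e), $\mathbf O\subseteq B_{\mathbf d}$. So $B_{\mathbf d}$ is an internal $\Pi^0_1$ bar, and it is monotone in model B.

If $X$ forced this bar to be uniform, Lemma 3(b) would give a tower $Z\to X$ and a continuous map
$$\sigma:Z\to\mathcal F\quad\text{with}\quad\sigma(z)\subseteq B_d\ \text{ whenever }\pi z=(d,O). \tag{5}$$

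**Lemma 11.** *In either model, let $z=(\mathbf1,2^*,(u_i))$ be a point of a tower $Z\to X$. For a bar $O\supseteq S(z)$, put $z_O=(\mathbf1,O,(u_i))$.*

(a) *We have $z_O\in Z$. If $O\subseteq O'$, every open set containing $z_O$ contains $z_{O'}$.*

(b) *Suppose $\sigma$ satisfies (5) and $z_O$ is interior. In model B, suppose also that $O$ is monotone. Then $\sigma(z)\subseteq O$.*

*Proof.* (a) The assertion about open sets holds in the ambient product, at every stage, by the definition of the topology on $X$.

We prove $z_O|i\in Z_i$ by induction. The initial and limit stages are immediate. If $z_O|i\in Z_i$, then every neighbourhood of it contains $z|i$. Hence every continuous map from $Z_i$ to a Hausdorff space takes the same value at these two points.

The two points therefore lie in the same zero sets and cozero sets, which handles an auxiliary test. At a bar test they have the same image under $\beta_i$, and $u_i\in S(z)\subseteq O$. In both cases $z_O|(i+1)\in Z_{i+1}$.

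(b) Put $E=\sigma(z)$. By (a), $\sigma(z_O)=E$. By Lemma 5, $\pi(\sigma^{-1}(E))$ is a neighbourhood of $(\mathbf1,O)$.

Define $d_m$ by $d_m(s,n)=0$ iff $n=m$ and $s\notin O$. Then $B_{d_m}=O$, the pair $(d_m,O)$ belongs to $X$, and $(d_m,O)\to(\mathbf1,O)$. So some point of $\sigma^{-1}(E)$ lies over some $(d_m,O)$. Now (5) gives $E\subseteq O$. ∎

**Proposition 12.** *No map (5) exists in either model. Hence $X\nVdash\mathrm{FAN}_{m\Pi}$ in model B, and $X\nVdash\mathrm{FAN}_\Pi$ in model C.*

*Proof for model B.* Take a sparse point $z$ and a $\gamma\in K$ with no prefix in $S(z)$. The bar $\sigma(z)$ contains a prefix $t$ of $\gamma$.

The set $O=\{s:s\not\preceq t\}$ is a monotone bar containing $S(z)$. All test sets are open, so $z_O$ is interior. Lemma 11(b) gives $t\in O$, which is false.

*Proof for model C.* Consider the two disjoint finite bars
$$E_0=\{\langle\rangle\},\qquad E_1=\{\langle0\rangle,\langle1\rangle\}.$$
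Construct a sparse point $z$ as in Section 4, answering the auxiliary tests as follows.

Suppose $w=z|i$ has been constructed and the next test is an increasing sequence $(A_N)$ whose interiors cover. By Lemma 11(a), the points $w_{S(w)\cup E_0}$ and $w_{S(w)\cup E_1}$ belong to $Z_i$. Since the sequence is increasing, there is a single $N$ such that both lie in the interior of $A_N$. By Lemma 11(a) again, that interior contains $w_O$ whenever $O$ contains $S(w)\cup E_0$ or $S(w)\cup E_1$. In particular it contains $w$. Give the answer $N$.

At the end, put $O_j=S(z)\cup E_j$. Both $z_{O_0}$ and $z_{O_1}$ are interior: at auxiliary tests by construction, and at bar tests because the test sets are open. Lemma 11(b) gives
$$\sigma(z)\subseteq O_0\cap O_1=S(z).$$
But $\sigma(z)$ is a bar and $S(z)$ is not. ∎

## 6. Models D and E

In these models the counterexample is $\mathbf O$ itself. If $X$ forced it to be uniform, there would be a tower $Z\to X$ and a continuous map
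$$\sigma:Z\to\mathcal F\quad\text{with}\quad\sigma(z)\subseteq O_{\pi z}\ \text{ for all }z. \tag{6}$$

### 6.1 Model D

Let $X=2^*\cup\{*\}$ be the one-point compactification of the discrete set $2^*$. Put $O_*=2^*$ and $O_t=\{s:s\not\preceq t\}$.

The only tests are the bar tests. Their members are closed, because each set $\{x:s\in O_x\}$ contains $*$. As announced in Section 2.1, we use only spaces homeomorphic to closed subsets of $\mathbb N^{\mathbb N}$.

**Proposition 13.** *Model D satisfies $\mathrm{BI}_D$, and $X\nVdash\mathrm{FAN}_c$.*

*Proof.* Suppose $Y$ forces the hypotheses of $\mathrm{BI}_D$ for a represented $D$ and a predicate $Q$. By Lemma 3(b), each $D_y$ contains a prefix of every element of $\mathbb N^{\mathbb N}$. Fix a complete ultrametric on $Y$, and suppose $Y\nVdash\langle\rangle\in Q$.

Suppose we have a clopen $W\subseteq Y$ and a string $s_k$ of length $k$ with $W\nVdash s_k\in Q$. Partition $W$ into countably many clopen sets of diameter at most $2^{-k}$, on each of which the truth value of $s_k\in D_y$ is constant.

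Some piece $W_k$ does not force $s_k\in Q$. It is nonempty, and $s_k\notin D_y$ on it, since $D\subseteq Q$ is forced. By the closure hypothesis on $Q$, there is $n$ with $W_k\nVdash s_k*n\in Q$. Continue with $W_k$ and $s_{k+1}=s_k*n$.

Starting from $Y$ and $\langle\rangle$, this produces decreasing closed sets $W_k$ with a common point $y$, by completeness. The sequence $\bigcup_ks_k$ has no prefix in $D_y$, a contradiction. So $\mathrm{BI}_D$ holds.

For the second assertion, the sets $D_x=2^*\setminus\{x\}$ depend continuously on $x\in X$, and the c-set given by $D_x$ is $O_x$. By Lemma 3(e), $\mathbf O$ is therefore an internal c-bar.

Suppose $\sigma$ satisfies (6). Take a sparse point $z=(*,(s_i))$ and a $\gamma\in K$ with no prefix in $S(z)$. Define a point $z_n$ over $\bar\gamma n$ by giving the answer $s_i$ at stage $i$ if it is permitted, and any permitted answer otherwise.

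We claim that $z_n|i\to z|i$ for every $i$. This holds for $i=0$ and passes to limit stages. If it holds for $i$, then $\beta_i(z_n|i)\in[s_i]$ for all large $n$. Also $s_i\in O_{\bar\gamma n}$ for every $n$. So $s_i$ is permitted for all large $n$, which gives the successor step.

Hence $\sigma(z)=\sigma(z_n)\subseteq O_{\bar\gamma n}$ for all large $n$. The bar $\sigma(z)$ then contains no prefix of $\gamma$, a contradiction. ∎

### 6.2 Model E

Let $X$ be the set of all bars with the indiscrete topology, and put $O_x=x$. Use the bar tests and, as auxiliary tests, all pairs consisting of a zero set and its complement. These satisfy (T1) and (T2).

**Proposition 14.** *Model E satisfies $\mathrm{FAN}_\Pi$, and $X\nVdash\mathrm{FAN}$.*

*Proof.* For a represented $d$ and a string $s$, the zero set $\{y:s\in B_{d_y}\}$ forces $s\in B_d$, and its complement forces $s\notin B_d$. So every $\Pi^0_1$ set is decidable, and Proposition 4 gives $\mathrm{FAN}_\Pi$.

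Suppose $\sigma$ satisfies (6). Take a sparse $z$ and choose $t\in\sigma(z)\setminus S(z)$. Let $z'$ have the same answers as $z$, but first coordinate $2^*\setminus\{t\}$.

The restrictions of $z$ and $z'$ have the same neighbourhoods in the ambient products. The induction in Lemma 11(a) therefore shows that $z'\in Z$, and we have $\sigma(z')=\sigma(z)$. Thus $t\in\sigma(z')$, contradicting (6). ∎

## 7. From failure to refutation

To finish the proof of Theorem 1, we arrange that a fresh generic counterexample is available beyond every stage.

Fix one of the five models. Let $\Phi$ be the principle that was shown not to be forced at $X$. Modify the site as follows.

- An object is a space $Y$ of the same kind as before, with a finite nonempty list $\pi_1,\dots,\pi_n$ of continuous maps to $X$.
- A morphism $(Y';\pi'_1,\dots,\pi'_{n'})\to(Y;\pi_1,\dots,\pi_n)$ requires $n'\ge n$. It is a continuous map $g$ with $\pi_jg=\pi'_j$ for $j\le n$.
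- A test is a test in the old sense on $(Y,\pi_j)$, for some $j$.

Subspaces and towers inherit the list. Conditions (T1) and (T2) still hold. The proofs in Section 2 apply unchanged, with Lemma 3(c) read over a given object and for one of its maps $\pi_j$.

The proofs of the positive principles in Propositions 7, 10, 13 and 14 use only Section 2, wideness, the auxiliary tests and the class of spaces. So these principles, DC, MP and $\mathrm{FAN}_\Delta$ hold in the new topos. It is nontrivial because nonempty spaces do not force $\bot$.

Suppose a nonempty object $(Y;\pi_1,\dots,\pi_n)$ forces $\Phi$. Choose $y\in Y$, and consider
$$X'=(X;\ \pi_1(y),\dots,\pi_n(y),\ \mathrm{id}_X),$$
whose first $n$ maps are constant. The constant map to $y$ is a morphism $X'\to Y$, so $X'\Vdash\Phi$.

Over $X'$, construct the generic function or bar as before, using the last map. Applying $\Phi$ gives a tower $Z\to X'$ with a continuous map of the kind described in Lemma 8, in (5), or in (6). The only difference is that $Z$ may also use function tests or bar tests belonging to the constant maps.

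Such an additional test consists of clopen sets. Choosing its first permitted answer, in a fixed enumeration, therefore gives a continuous section $Z_i\to Z_{i+1}$.

We can now build by recursion a tower $W\to X$ in the old sense, together with a continuous map $W\to Z$ over $X$. At an additional test, compose with this section. At any other test, pull the test back. At limits, take inverse limits.

Composing with $W\to Z$ gives a map excluded by Lemma 8, by Proposition 12, or by the proofs of Propositions 13 and 14. Hence only empty spaces force $\Phi$, and $\neg\Phi$ holds in the new topos. This proves Theorem 1. ∎
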